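# Filtering of degenerate diffusions in the high signal-to-noise regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the nonlinear filter of a smooth degenerate diffusion observed in white noise of amplitude $\varepsilon\to0$, wherever the Lie bracket flag of the signal has locally constant rank. In the directions first reached by brackets of length $k$, the conditional law is asymptotically Gaussian with covariance $\varepsilon^{2-2^{1-k}}Q_k$, and the matrices $Q_k$ are given by an explicit recursion. Under the weak Hörmander condition, the remaining eigenvalues of the conditional covariance have exact order $\varepsilon^2$.

## 1 Introduction

A wheel that rolls on a plane without slipping, under random driving and steering, is described by
$$dX^1_t=\cos X^3_t\,dW^1_t,\qquad dX^2_t=\sin X^3_t\,dW^1_t,\qquad dX^3_t=dW^2_t. \tag{1.1}$$
Two Brownian motions drive three coordinates, and the lateral direction is reached only through a Lie bracket. Suppose that the three coordinates are measured in white noise of small amplitude $\varepsilon$. For an elliptic signal, the optimal mean square error would be of order $\varepsilon$ in every direction. For (1.1), it turns out to be asymptotic to $\varepsilon$ for the heading and the forward position, and to $\frac{\sqrt3}{2}\varepsilon^{3/2}$ for the lateral position.

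Filtering with small observation noise has been studied since the expansions of Katzur, Bobrovsky and Schuss [4]. Picard [15, 16, 17] proved that the filter of a non-degenerate signal with an injective sensor is approximately Gaussian, with covariance of order $\varepsilon$. Later work treats correlated noises [20], large deviations [13] and linear models with fractional noises [1]. For non-injective sensors, [6] and [21] characterize when the error vanishes in the limit.

The closest results involving more than one scale are [18], where hidden coordinates are recovered from a quadratic variation, and [9], on a two-dimensional signal whose noiseless coordinate is observed. In neither do brackets between the diffusion vector fields play a role. For signals in which they do, even the order of the optimal error in the degenerate directions appears to have been unknown, already for (1.1).

We answer this question in every dimension and for brackets of every length. The signal $X$ and the observation $Y$ take values in $\mathbb R^n$ and solve
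$$dX_t=b(X_t)\,dt+\sum_{i=1}^m A_i(X_t)\,dW^i_t,\qquad dY_t=X_t\,dt+\varepsilon\,dB_t,\qquad Y_0=0. \tag{1.2}$$
We write $\hat X_t$ and $\mathsf C_t$ for the conditional mean and covariance of $X_t$ given $\mathcal F^Y_t$. Theorem 2.4 shows that $X_t-\hat X_t$ is asymptotically Gaussian given $\mathcal F^Y_t$, with size
$$\delta_k=\varepsilon^{1-2^{-k}}$$
in the $k$-th layer of the bracket flag. Theorem 2.5 treats the directions that can only be reached with the help of the drift.

**Example 1.1.** For the chained system $dX^1=dW^1$, $dX^2=dW^2$, $dX^{j+1}=X^j\,dW^1$ ($2\le j<n$), the eigenvalues of $\mathsf C_t$ have orders
$$\varepsilon,\quad \varepsilon,\quad \varepsilon^{3/2},\quad \varepsilon^{7/4},\quad \varepsilon^{15/8},\quad\dots,\quad\varepsilon^{2-2^{2-n}}.$$

The exponents have a simple explanation. An error of size $\delta_k$ in one layer, multiplied by $dW$, acts on the next layer as a noise of amplitude $\delta_k$. The Kalman–Bucy formula then suggests $\delta_{k+1}^2=\varepsilon\delta_k$. The constants are less evident. The second one contains the Lévy area of the unresolved part of the noise, which is quadratic in the error. The later ones are affected by rapidly oscillating correlations between consecutive layers.

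The proof couples (1.2), on a short time window, with a model in which the first layer is conditionally Gaussian and the others lie in the first two Wiener chaoses. Several of its devices are borrowed:

- The backward description of the error comes from smoothing theory [19] and from Picard [15].
- Integration by parts with the observation frozen goes back to Bismut and Michel [2] and, for small noise, to Picard [16].
- The passage from that identity to a Gaussian limit follows Nualart and Ortiz-Latorre [11].
- Fast oscillations are removed by correctors, in the manner of [12].

Section 2 contains the statements. The coupling is constructed in Section 3, and the proofs are completed in Section 4. Section 5 collects the standard tools that we use, and Section 6 lists the main symbols.

## 2 The bracket flag and the main results

**Assumption 2.1 (Regularity).** The vector fields $b,A_1,\dots,A_m$ are smooth, with bounded derivatives of every order $\ge1$. The variable $X_0$ has moments of all orders, and $X_0$ and the Brownian motions $W,B$ are independent.

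The next condition is used only for the lower bound in Theorem 2.5.

**Assumption 2.2 (Weak Hörmander condition).** Let $A_0$ be the Stratonovich drift of $X$. Almost surely, $A_1,\dots,A_m$ and the iterated brackets of $A_0,\dots,A_m$ of length at least two span $\mathbb R^n$ at $X_0$.

Let $D_k(x)$ be the span at $x$ of the brackets of $A_1,\dots,A_m$ of length at most $k$, and let $D_0=\{0\}$.

**Definition 2.3.** A point is *regular* if every $\dim D_k$ is constant near it. The set of regular points is denoted by $\mathcal R$.

Ranks are lower semicontinuous. Moreover, if two consecutive spaces of locally constant rank coincide, so do all the later ones. Hence $\mathcal R$ is open and dense, and $D_k=D_n$ on $\mathcal R$ for $k\ge n$. We put $r=n+1$ and define the *layers*
$$H_k=D_k\cap D_{k-1}^\perp\quad(1\le k\le r),\qquad H_{r+1}=D_r^\perp ,$$
some of which are trivial. Let $\Pi_k(x)$ be the orthogonal projection onto $H_k(x)$.

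Fix $x\in\mathcal R$. For $u\in H_k(x)$ and $v\in H_1(x)$, set $\{u,v\}=\Pi_{k+1}[U,V](x)$, where $U,V$ are local sections of $D_k,D_1$ extending $u,v$. This does not depend on the extensions.

Let $a=\sum_iA_iA_i^*$ and $d=\dim H_1(x)$. Let $f_1,\dots,f_d$ be an orthonormal basis of $H_1(x)$ with $a(x)f_j=\gamma_j^2f_j$ and $\gamma_j>0$. We define non-negative symmetric operators $Q_k=Q_k(x)$ on $H_k(x)$ by
$$Q_1=a^{1/2},\qquad Q_2^2=\sum_{i<j}q_{ij}\,\{f_i,f_j\}^{\otimes2},\qquad q_{ij}=\frac{\gamma_i\gamma_j(\gamma_i^2+\gamma_i\gamma_j+\gamma_j^2)}{2(\gamma_i+\gamma_j)}, \tag{2.1}$$
$$Q_{k+1}^2=\frac12\sum_{j=1}^dL_{k,j}Q_kL_{k,j}^*,\qquad L_{k,j}u=\gamma_j\{u,f_j\},\qquad 2\le k<r. \tag{2.2}$$
Here $u^{\otimes 2}=uu^*$. The vectors $\{u,v\}$ span $H_{k+1}$, so each $Q_k$ is positive definite on $H_k$.

We now state the main result. Its proof occupies Section 3 and Sections 4.1–4.4.

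**Theorem 2.4.** *Let Assumption 2.1 hold and let $t>0$. Let $\pi^\varepsilon_t$ be the conditional law, given $\mathcal F^Y_t$, of*
$$\sum_{k=1}^r\delta_k^{-1}\,\Pi_k(\hat X_t)(X_t-\hat X_t).$$
*On the event $\{X_t\in\mathcal R\}$, the quadratic Wasserstein distance between $\pi_t^\varepsilon$ and the centred Gaussian law with covariance $Q_1(X_t)\oplus\dots\oplus Q_r(X_t)$ tends to zero in probability as $\varepsilon\to0$. Moreover, for $k\le r$ and $\varphi\in C_c(\mathcal R)$,*
$$\lim_{\varepsilon\to0}\ \delta_k^{-2}\,E\big[\varphi(X_t)\,|\Pi_k(X_t)(X_t-\hat X_t)|^2\big]=E\big[\varphi(X_t)\operatorname{tr}Q_k(X_t)\big]. \tag{2.3}$$

**Theorem 2.5.** *Let Assumption 2.1 hold and let $t>0$. On $\{X_t\in\mathcal R\}$, the matrix $\varepsilon^{-2}\Pi_{r+1}(\hat X_t)\mathsf C_t\Pi_{r+1}(\hat X_t)$ is bounded in probability as $\varepsilon\to0$. If Assumption 2.2 also holds, then $\varepsilon^2/\lambda_{\min}(\mathsf C_t)$ is bounded in probability.*

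**Corollary 2.6.** *Let Assumptions 2.1 and 2.2 hold. On $\{X_t\in\mathcal R\}$, list the eigenvalues of $\mathsf C_t$ in decreasing order and split them into groups of sizes $\dim H_1(X_t),\dots,\dim H_{r+1}(X_t)$. For $k\le r$, the $k$-th group, divided by $\varepsilon^{2-2^{1-k}}$, converges in probability to the spectrum of $Q_k(X_t)$. The last group has exact order $\varepsilon^2$ in probability.*

**Remark 2.7.** If the $A_i$ are analytic and $X_t$ has a density, then $X_t\in\mathcal R$ almost surely. A sensor $\phi$ that is a diffeomorphism is covered by taking $\phi(X)$ as the signal, provided this process satisfies Assumption 2.1. We make no claim at non-regular points, and in $H_{r+1}$ we identify the order of the error but not its limit law.

## 3 Reduction to a quadratic Gaussian model

### 3.1 Conventions and localization

An event depending on $\varepsilon$ has *overwhelming probability* if its complement has probability $O(\varepsilon^N)$ for every $N$. For a random variable or process $Z$, we write $Z=O^*(A)$ if, for every $\theta>0$, we have $\sup_s|Z_s|\le\varepsilon^{-\theta}A$ with overwhelming probability. This is the stochastic domination of [3]. We write $Z=o^*(1)$ if $Z=O^*(\varepsilon^c)$ for some $c>0$.

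The relaxation time of the $k$-th layer is $\tau_k=\varepsilon^{2^{1-k}}$. We will often use
$$\delta_k^2\tau_k=\varepsilon^2,\qquad \delta_{k+1}^2=\varepsilon\delta_k=\delta_k^2\sqrt{\tau_k},\qquad \tau_{k+1}=\sqrt{\tau_k}. \tag{3.1}$$
Put $T=\tau_{r+1}^{3/2}$ and $h=\varepsilon\log^2\varepsilon$. Then $\sqrt\varepsilon\le\tau_r\ll T\ll\tau_{r+1}$, and both gaps are powers of $\varepsilon$. We shift time so that $t$ becomes $T$, and we work on $[-h,T]$.

Let $\mathcal F_*$ be the $\sigma$-field generated by $(X,Y)$ up to time $-h$. The preliminary estimator
$$\tilde x_s=(Y_s-Y_{s-\varepsilon})/\varepsilon$$
satisfies $\|\tilde x_s-X_s\|_{L^p}\le C_p\sqrt\varepsilon$ for every $p$. Consequently $\|\hat X_s-X_s\|_{L^p}\le 2C_p\sqrt\varepsilon$. We abbreviate $\tilde x=\tilde x_{-h}$.

Fix a small open ball $\mathcal O$ with closure in $\mathcal R$, and a closed ball $\mathcal K\subset\mathcal O$. *Until the end of Section 4.4, all statements refer to the event $\{\tilde x\in\mathcal K\}$.*

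Near $\bar{\mathcal O}$, choose a smooth orthogonal matrix $F=(F_1\,|\,F_\perp)$ whose columns span $H_1,\dots,H_{r+1}$ in turn, with $F_1$ spanning $H_1$. We split vectors accordingly as $z=(z_1,z_\perp)$, and regard $\mathbb R^d$ and $\mathbb R^{n-d}$ as subspaces of $\mathbb R^n$. Put $\sigma=(F_1^*aF_1)^{1/2}$.

Compose $F,\sigma,b$ with a smooth map from $\mathbb R^n$ into a neighbourhood of $\bar{\mathcal O}$ that is the identity on $\mathcal O$ and constant far away. They become globally defined and bounded with all their derivatives, and $\sigma\ge c>0$. With overwhelming probability, $X$ stays in $\mathcal O$ during $[-h,T]$. Hence, up to an error $O(\varepsilon^N)$ in total variation, we may assume that
$$dX=b(X)\,ds+(F_1\sigma)(X)\,dW,\qquad dY=X\,ds+\varepsilon\,dB \tag{3.2}$$
on this window, with $W$ of dimension $d$.

We measure the position of $x$ relative to $x'$ by
$$\eta(x',x)=F\big(\tfrac{x+x'}2\big)^*(x-x').$$
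Let $\mathcal B(z,z')=F^*[Fz,Fz']$ for $z,z'\in\mathbb R^n$. With $\Lambda=\Lambda^2\mathbb R^d$, define $\mathfrak c:\Lambda\to\mathbb R^{n-d}$ and $L_j:\mathbb R^{n-d}\to\mathbb R^{n-d}$ by
$$\mathfrak c(z\wedge z')=\mathcal B_\perp(z,z'),\qquad L_j=\mathcal B_\perp(\,\cdot\,,\sigma e_j),\quad j\le d.$$
On $\mathcal O$, the map $\mathfrak c$ takes values in layer $2$, and $L_j$ maps layer $l$ into the layers of index at most $l+1$.

### 3.2 The first layer

Let $W',B',B^\perp$ be Brownian motions on $[-h,T]$ of dimensions $d,d,n-d$. They are independent of each other and of $\mathcal F_*$ under a probability $P'$. Consider
$$dM=b(M)\,ds+(F_1\sigma)(M)\,dI,\qquad dI=\kappa\chi\,ds+dB',\qquad d\chi=\kappa\,(dW'-dI), \tag{3.3}$$
where $\kappa=(\sigma(M)/\varepsilon)^{1/2}$. Put $\xi=\varepsilon\kappa\chi=\sqrt\varepsilon\,\sigma^{1/2}\chi$. The initial conditions are $M_{-h}=\tilde x$ and $\xi_{-h}=\eta_1(\tilde x,X_{-h})$.

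From now on, coefficients written without an argument are evaluated at $M$. Let $\mathcal I_s$ be generated by $\mathcal F_*$ and the path of $I$ up to time $s$, and let $\mathcal I=\mathcal I_T$. By Lemma 5.1, $\chi=O^*(1)$.

The interval $[-h,0]$ serves to bring $\chi$ to equilibrium. By (5.1), the law of $\chi_s$ given $\mathcal I_s$ is Gaussian, and its mean $\hat\chi$ and covariance $\Xi$ solve
$$d\hat\chi=-\kappa^2\hat\chi\,ds+(\Xi-\mathrm{Id})\kappa\,d\bar I,\qquad \dot\Xi=\kappa^2-\Xi\kappa^2\Xi,\qquad\Xi_{-h}=0,$$
with $\bar I$ a Brownian motion. Comparison of Riccati equations gives $\tanh(c(s+h)/\varepsilon)\le\Xi_s\le\mathrm{Id}$. Lemma 5.1 then gives $e^{c(s+h)/2\varepsilon}\hat\chi_s=O^*(1)$. Thus $\hat\chi_0$ and $\Xi_0-\mathrm{Id}$ are $O^*(\varepsilon^N)$ for every $N$.

At time $0$ we restart (3.3) from $\Xi_0^{-1/2}(\chi_0-\hat\chi_0)$. The jump is $O^*(\varepsilon^N)$, and the new $\chi_0$ is standard Gaussian and independent of $\mathcal I_0$.

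**Lemma 3.1.** *On $[0,T]$, the process $I$ is a Brownian motion for $(\mathcal I_s)$. Define $\beta$ by $\beta_0=0$ and $d\beta=dW'-\kappa\chi\,ds$. Given $\mathcal I$, the process $\beta$ is a Brownian motion, $\chi_T$ is standard Gaussian, and $\beta,\chi_T,B^\perp$ are independent.*

*Proof.* Let $f$ be bounded and deterministic, and apply (5.1) to the pair $(\chi_s,\int_0^sf\cdot d\beta)$. Substitution shows that the solution has mean zero, covariance $\operatorname{diag}(\mathrm{Id},\int_0^s|f|^2)$ and gain zero. Hence $I$ is its own innovation, and at time $T$ the pair is independent of $\mathcal I$ with this Gaussian law. Since $f$ is arbitrary, the claim follows. $\square$

In particular, $M-\tilde x=O^*(\sqrt T)$.

Let $\partial_{s'}\Phi(s,s')=-\Phi(s,s')\kappa_{s'}^2$ with $\Phi(s,s)=\mathrm{Id}$, so that $\|\Phi(s,s')\|\le e^{-c(s'-s)/\varepsilon}$ for $s'\ge s$. Since $d\chi=\kappa^2\chi\,ds+\kappa(d\beta-dI)$, we have
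$$\chi_s=\Phi(s,T)\chi_T+\bar\chi_s+\chi_s^\circ,\qquad \bar\chi_s=\int_s^T\Phi(s,s')\kappa\,dI,\qquad\chi^\circ_s=-\int_s^T\Phi(s,s')\kappa\,d\beta. \tag{3.4}$$
Given $\mathcal I$, the process $\chi^\circ$ is centred Gaussian, with covariances bounded by $Ce^{-c|s-s'|/\varepsilon}$. Its symmetry and the bound $\chi=O^*(1)$ imply $\bar\chi=O^*(1)$.

### 3.3 The area term

Define the $\Lambda$-valued bilinear form
$$\mathsf p(z,z')=\int_0^\infty(\sigma e^{-s\sigma}z)\wedge(e^{-s\sigma}z')\,ds .$$
In an eigenbasis of $\sigma$ we have $\mathsf p(e_i,e_j)=\frac{\gamma_i}{\gamma_i+\gamma_j}\,e_i\wedge e_j$. Therefore
$$\mathsf p(z,z')-\mathsf p(z',z)=z\wedge z',\qquad\mathsf p(z,\sigma z)=0,\qquad \mathsf p(e_i,e_i)=0. \tag{3.5}$$
Put $\mathsf u(z,z')=\mathsf p(\sigma^{1/2}z,\sigma z')$ and $\mathsf v(z,z')=-\mathsf p(\sigma z',\sigma^{1/2}z)$.

Let $\ell$ be a bounded smooth matrix function, to be fixed in Proposition 3.3. On $[0,T]$, define $\Psi$ and $\Gamma_s:\mathbb R^d\to\Lambda$ by
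$$d\Psi=\sum_jL_j\Psi\,dI^j+\ell\Psi\,ds,\quad\Psi_0=\mathrm{Id};\qquad d\Gamma=\mathsf v(\,\cdot\,,dI)-\Gamma\kappa^2ds,\quad\Gamma_0=0 .$$
Then $\Psi^{\pm1}=\mathrm{Id}+O^*(\sqrt T)$ and, by Lemma 5.1, $\Gamma=O^*(\sqrt\varepsilon)$. Finally, set
$$w=\mathsf u(\bar\chi+\chi^\circ,\cdot\,)-\Gamma\kappa,\qquad\alpha=\sqrt\varepsilon\,\Psi^{-1}\mathfrak c\,w,$$
$$Z_s=\int_0^s\alpha\star d\beta,\qquad \bar Z_s=\sqrt\varepsilon\int_0^s\Psi^{-1}\mathfrak c\,\Gamma\kappa\,dI. \tag{3.6}$$
Here $\star$ denotes the backward Itô integral, taken conditionally on $\mathcal I$ (see Section 5). Both $Z$ and $\bar Z$ are $O^*(\sqrt\varepsilon)$, and $\bar Z$ is a functional of $(\tilde x,I)$.

**Lemma 3.2.** *The process*
$$N_s=\sqrt\varepsilon\int_0^s\Psi^{-1}\mathfrak c\,\big[\mathsf u(\chi,d\beta)+\mathsf v(\chi,dI)\big]$$
*satisfies $N=\bar Z+Z+O^*(\varepsilon)$.*

*Proof.* Let $d\tilde\Gamma=\Psi^{-1}\mathfrak c\,\mathsf v(\cdot,dI)-\tilde\Gamma\kappa^2ds$ with $\tilde\Gamma_0=0$. The difference $\tilde\Gamma-\Psi^{-1}\mathfrak c\Gamma$ has the same damping, and forcing $O^*(\sqrt\varepsilon)dI+O^*(1)ds$. By Lemma 5.1, applied in the filtration $(\mathcal I_s)$, this difference is $O^*(\varepsilon)$.

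Itô's formula gives
$$\Psi^{-1}\mathfrak c\,\mathsf v(\chi,dI)=d(\tilde\Gamma\chi)+\tilde\Gamma\kappa\,(dI-d\beta),$$
because the covariation involves $\sum_j\mathsf v(\kappa e_j,e_j)$, which vanishes by (3.5). We have $\sqrt\varepsilon\,\tilde\Gamma\chi=O^*(\varepsilon)$. Replacing $\tilde\Gamma$ by $\Psi^{-1}\mathfrak c\Gamma$ in the last term changes $N$ by $O^*(\varepsilon)$, by Lemma 3.1.

Likewise $\sum_j\mathsf u(\kappa e_j,e_j)=0$. Thus the integrand of $d\beta$ has zero covariation with $\beta$, and its forward and backward integrals agree. Now insert (3.4). The term $\Phi(s,T)\chi_T$ contributes $O^*(\varepsilon)$, and what is left is $\bar Z+Z$. $\square$

### 3.4 Coupling with the signal

We construct the signal and the observation under $P'$. Put $\eta=\eta(M,X)$ and $\rho=\eta_1-\xi$. Let $X$ start from $X_{-h}$ and solve the first equation of (3.2) with
$$dW=dW'-\varepsilon^{-1}\sigma(X)^{-1}\rho\,ds .$$
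Define
$$dJ=F_\perp^*(X-M)\,ds+\varepsilon\,dB^\perp,\qquad dY=M\,ds+\varepsilon F_1\,dI+F_\perp\,dJ. \tag{3.7}$$
The second equation of (3.2) then holds with
$$dB=F_1\big(dB'+\varepsilon^{-1}(\xi-F_1^*(X-M))\,ds\big)+F_\perp dB^\perp .$$

Since $dI=\varepsilon^{-1}F_1^*(dY-M\,ds)$, the first equation of (3.3) is an SDE driven by $Y$. Hence $M,I,J$ are functionals of $(\tilde x,Y)$. Conversely, $Y$ is determined by $\mathcal F_*$, $I$ and $J$.

Let $\eta_*=\eta_\perp(\tilde x,X_{-h})$ and
$$\nu^\circ=\Psi(\eta_*+\bar Z+Z)\ \text{ on }[0,T],\qquad\nu^\circ=\eta_*\ \text{ on }[-h,0].$$

**Proposition 3.3.** *There is a choice of $\ell$, independent of $\varepsilon$, such that under $P'$*
$$\eta=O^*(\sqrt\varepsilon),\qquad\rho=O^*(\varepsilon),\qquad F^*(X-M)=(\xi,\nu^\circ)+O^*(\varepsilon).$$

*Proof.* Fix a small $\theta>0$ and stop when $|\eta|$ reaches $\varepsilon^{1/2-\theta}$. We write the estimates as if $\eta=O^*(\sqrt\varepsilon)$. Up to the stopping time they hold with an extra factor $\varepsilon^{-C\theta}$, where $C$ is absolute. Terms written $O(|\eta|^j)$ are smooth functions of $(M,\eta)$.

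*Step 1: the equation for $\eta$.* Let $x$ and $x'$ move with velocities $F(x)z$ and $F(x')z'$. Differentiating $x-x'=F(\frac{x+x'}{2})\eta$ and expanding about the midpoint gives
$$\dot\eta=z-z'+\tfrac12\mathcal B(\eta,z+z')+O(|\eta|^2)(z,z').$$
Put $G=\int\sigma(X)\,dW$ and $\hat G=\int\sigma\,dI$. The processes $X$ and $M$ solve the same Stratonovich equation, with vector fields $F_1$, driven by $G$ and $\hat G$ respectively. Therefore
$$d\eta=dG-d\hat G+\tfrac12\mathcal B\big(\eta,\circ(dG+d\hat G)\big)+O(|\eta|^2)\circ(dG,d\hat G)+O(|\eta|)\,ds. \tag{3.8}$$

*Step 2: the bound on $\rho$.* By Itô's formula,
$$d\xi=\sigma(dW'-dI)+l_1(\xi,dI)+(l_0+O(|\xi|))\,ds, \tag{3.9}$$
where the bilinear map $l_1$ and the vector $l_0$ are smooth in $M$. Subtract this from the first block of (3.8), and recall that $dI=dB'+\varepsilon^{-1}\xi\,ds$. We get
$$d\rho=-\varepsilon^{-1}(\mathrm{Id}+O(|\eta|))\rho\,ds+O^*(\sqrt\varepsilon)(dW',dB')+O^*(1)\,ds.$$
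Lemma 5.1 gives $\rho=O^*(\varepsilon)$, so the whole drift of $\rho$ is $O^*(1)$. Up to $O^*(\varepsilon)$, the diffusion coefficients of $\rho$ are linear in $(\xi,\eta_\perp)$, with coefficients smooth in $M$.

*Step 3: a change of variables.* Put $U=\mathfrak c\,\mathsf p$ and
$$\nu=\eta_\perp-\tfrac12\mathcal B_\perp(\eta_\perp,\eta_1)+\tfrac12U(\eta_1,\eta_1).$$
Solve the first block of (3.8) for $dG$ and substitute in the second. By the first identity in (3.5),
$$d\nu=U(\eta_1,d\eta_1)+\mathcal B_\perp(\eta_1+\nu,d\hat G)+O(|\eta|^2)(d\eta_1,d\hat G)+O(|\eta|)\,ds \tag{3.10}$$
in the Stratonovich sense. The Itô form has the same shape. Indeed, at $\eta=0$ the correction is $\sum_jU(\sigma e_j,\sigma e_j)-\frac12\sum_j\mathcal B_\perp(\sigma e_j,\sigma e_j)=0$.

In particular, $\nu$ has drift $O^*(1)$ and diffusion coefficients $O^*(\sqrt\varepsilon)$. Hence $\nu=\eta_*+O^*(\varepsilon)$ on $[-h,0]$.

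*Step 4: removal of $\rho$.* On $[0,T]$, write $dS\equiv0$ if
$$dS=dS'+O^*(\varepsilon)(dW',dB',ds),$$
where $S'=O^*(\varepsilon^{3/2})$ is an Itô process with diffusion coefficients $O^*(\varepsilon)$. In that case $S-S_0=O^*(\varepsilon)$. By the product rule, the relation survives multiplication by any $O^*(1)$ process with diffusion coefficients $O^*(1)$ and drift $O^*(\varepsilon^{-1/2})$, such as $\Psi^{-1}$. The symbol "lin" will stand for any linear function of $(\xi,\nu)$ with coefficients smooth in $M$ and independent of $\varepsilon$.

Insert $\eta_1=\xi+\rho$ in (3.10). Modulo $\equiv$, the terms containing $\rho$ are
$$U(\rho,d\xi)+U(\xi,d\rho)+\mathcal B_\perp(\rho,d\hat G).$$
By Step 2,
$$0\equiv d\big(U(\xi,\rho)\big)\equiv U(d\xi,\rho)+U(\xi,d\rho)+\mathrm{lin}\,ds .$$
So, by (3.5), the terms containing $\rho$ reduce to $\mathcal B_\perp(\rho,d\xi+d\hat G)+\mathrm{lin}\,ds$. The first summand is $\equiv0$, since $d\xi+d\hat G=O^*(1)(dW',dB',ds)$ by (3.9).

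Now use (3.9) and expand the remainders of (3.10) by Taylor's formula. The only large drifts of $\xi$ and $\hat G$ are $\mp\sigma\xi/\varepsilon$. We obtain
$$d\nu\equiv U(\xi,\sigma dW')-U(\sigma dI,\xi)+\sum_jL_j\nu\,dI^j+\varepsilon^{-1}\mathsf g(M;\xi,\nu)\,ds+\mathrm{lin}\,ds,$$
where $\mathsf g$ is a cubic form in $(\xi,\nu)$ that vanishes at $\xi=0$.

*Step 5: correctors.* For a polynomial $\mathsf g$ vanishing at $\xi=0$, put $\tilde{\mathsf g}=\int_0^\infty\mathsf g(M;e^{-s\sigma}\xi,\nu)\,ds$. Then $(\sigma\xi\cdot\nabla_\xi)\tilde{\mathsf g}=\mathsf g$, and Itô's formula gives
$$0\equiv d\tilde{\mathsf g}\equiv-\varepsilon^{-1}\mathsf g\,ds+\mathrm{lin}\,ds\quad(\mathsf g\text{ cubic}),\qquad 0\equiv d(\varepsilon\tilde{\mathsf g})\equiv-\mathsf g\,ds\quad(\mathsf g\text{ linear}). \tag{3.11}$$
This removes the cubic drift and the part of the linear drift that involves $\xi$. What remains has the form $\ell(M)\nu\,ds$, and this defines $\ell$. Since $U(\xi,\sigma\xi)=0$, we may replace $dW'$ by $d\beta$. Thus
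$$d\nu\equiv\sqrt\varepsilon\,\mathfrak c\big[\mathsf u(\chi,d\beta)+\mathsf v(\chi,dI)\big]+\sum_jL_j\nu\,dI^j+\ell\nu\,ds .$$

Variation of constants gives $d(\Psi^{-1}\nu)\equiv dN$. Indeed, the covariation term is $\Psi^{-1}$ times a linear function of $\xi$, and (3.11) removes it. By Lemma 3.2, $\nu=\nu^\circ+O^*(\varepsilon)$.

We have proved that $\eta=(\xi,\nu^\circ)+O^*(\varepsilon^{1-C\theta})$ up to the stopping time. As $(\xi,\nu^\circ)=O^*(\sqrt\varepsilon)$, that time exceeds $T$ with overwhelming probability. Finally, $\theta$ is arbitrary and $F^*(X-M)=\eta+O(|\eta|^2)$. $\square$

By the proposition, the drifts of $W$ and $B$ under $P'$ are $O^*(1)$. Stop them when they exceed $T^{-1/4}$, and remove the stopped drifts by Girsanov's theorem. This gives a probability $P$, equal to $P'$ on $\mathcal F_*$, with
$$E'\Big[\Big(\frac{dP}{dP'}-1\Big)^2\Big]\le e^{C\sqrt T}-1\longrightarrow0 . \tag{3.12}$$
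With overwhelming probability no stopping occurs. Hence the law of $(X,Y)$ under $P$ is the true one, up to $O(\varepsilon^N)$ in total variation.

## 4 Proof of the main results

Fix vectors $\omega_k$ in the $k$-th block of coordinates, and put
$$\omega=\sum_{k=2}^r\delta_k^{-1}\omega_k,\qquad \mathsf q=\sum_{k=2}^r\omega_k\cdot Q_k\omega_k .$$
Here $Q_k=Q_k(\tilde x)$ is written in the frame $F$. Note that $|\omega|\le C/\delta_r$. We first study the estimation of $\omega\cdot\nu^\circ_T$ from $\mathcal I$ and the ideal observation
$$dJ^\circ=\nu^\circ ds+\varepsilon\,dB^\perp .$$
Throughout, $\|\cdot\|$ is the norm of $L^2(0,T)$.

### 4.1 The best linear estimator

Consider $\mathcal I$-measurable paths $\mu\in H^1([0,T];\mathbb R^{n-d})$ with $\mu_T=\Psi_T^*\omega$, and put $g=(\Psi^*)^{-1}\dot\mu$. Define
$$S(\mu,J)=\mu_T\cdot\bar Z_T+\int_0^Tg\cdot(dJ-\Psi\bar Z\,ds),\qquad R(\mu)=\int_0^T\mu\cdot\alpha\star d\beta-\varepsilon\int_0^Tg\cdot dB^\perp .$$
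Integration by parts in time gives
$$\omega\cdot\nu^\circ_T-S(\mu,J^\circ)=\mu_0\cdot\eta_*+R(\mu). \tag{4.1}$$
With $\Sigma_s=E'[\alpha_s\alpha_s^*\mid\mathcal I]$, the conditional variance of $R(\mu)$ is
$$\mathcal J_\Sigma(\mu)=\int_0^T\big(\mu\cdot\Sigma\mu+\varepsilon^2|g|^2\big)\,ds .$$
The vector $\eta_*$ is not observed, so we will need $\mu_0=0$. The next lemma shows that this constraint has a negligible cost.

**Lemma 4.1.** *Let $\Sigma$ be any continuous process of non-negative symmetric matrices, and let $\mu$ minimize $\mathcal J_\Sigma$. Then*
$$\varepsilon^2g_s=\Psi_s\int_0^s\Sigma\mu,\qquad\mathcal J_\Sigma(\mu)=\mu_T\cdot\int_0^T\Sigma\mu. \tag{4.2}$$
*If $\mathcal J_\Sigma(\mu)=O^*(1)$, then $\mu'_s=(s/T)\mu_s$ satisfies*
$$\mathcal J_\Sigma(\mu'-\mu)=\mathcal J_\Sigma(\mu')-\mathcal J_\Sigma(\mu)=o^*(1).$$

*Proof.* The first identity in (4.2) is the Euler–Lagrange equation with free left endpoint. It implies that $\mu_s\cdot\int_0^s\Sigma\mu$ has derivative $\mu\cdot\Sigma\mu+\varepsilon^2|g|^2\ge0$. This gives the second identity, and also $\mu\cdot(\Psi^*\Psi)^{-1}\dot\mu\ge0$.

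Since $\Psi=\mathrm{Id}+O^*(\sqrt T)$, it follows that $\frac d{ds}|\mu|\ge-O^*(\sqrt T)|\dot\mu|$. Hence $\sup|\mu|\le|\mu_T|+O^*(T)\|g\|$.

The function $g$ associated with $\mu'$ is $(s/T)g+T^{-1}(\Psi^*)^{-1}\mu$. So, with overwhelming probability,
$$\mathcal J_\Sigma(\mu')^{1/2}\le\mathcal J_\Sigma(\mu)^{1/2}+2\varepsilon T^{-1/2}\sup|\mu|\le\big(1+O^*(\sqrt T)\big)\mathcal J_\Sigma(\mu)^{1/2}+C(\tau_r/T)^{1/2}.$$
The remaining equality is the orthogonality relation at the minimizer of a quadratic form. $\square$

### 4.2 A Riccati equation with several time scales

We have $\Sigma=\varepsilon\Psi^{-1}\mathfrak c\,\mathcal W\mathfrak c^*(\Psi^*)^{-1}$, where $\mathcal W_s=E'[w_sw_s^*\mid\mathcal I]=O^*(1)$. Let $(e_i)$ be an eigenbasis of $\sigma(\tilde x)$. Let $\bar{\mathcal W}$ be diagonal in the basis $(e_i\wedge e_j)_{i<j}$, with the entries $q_{ij}$ of (2.1). Define $\bar\Sigma$ in the same way as $\Sigma$, with $\bar{\mathcal W}$ in place of $\mathcal W$.

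**Lemma 4.2.** $\min\mathcal J_{\bar\Sigma}=\mathsf q+o^*(1)$.

*Proof.* Let $\tilde{\mathbf P}\ge0$ solve
$$\frac{d}{ds}\tilde{\mathbf P}=\bar\Sigma-\varepsilon^{-2}\tilde{\mathbf P}\Psi^*\Psi\tilde{\mathbf P},\qquad \tilde{\mathbf P}_0=\operatorname{diag}(\delta_2^2Q_2,\dots,\delta_r^2Q_r,0),$$
and put $\mathbf P=\Psi\tilde{\mathbf P}\Psi^*$. Since
$$\frac d{ds}(\mu\cdot\tilde{\mathbf P}\mu)=\mu\cdot\bar\Sigma\mu+\varepsilon^2|g|^2-|\varepsilon g-\varepsilon^{-1}\Psi\tilde{\mathbf P}\mu|^2,$$
we have $\omega\cdot\mathbf P_T\omega=\min\big(\mu_0\cdot\mathbf P_0\mu_0+\mathcal J_{\bar\Sigma}(\mu)\big)$. By Lemma 4.1, it suffices to prove that $\omega\cdot\mathbf P_T\omega=\mathsf q+o^*(1)$.

We work in the filtration $(\mathcal I_s)$, in which
$$d\mathbf P=\sum_i(L_i\mathbf P+\mathbf PL_i^*)\,dI^i+\Big(\sum_iL_i\mathbf PL_i^*+\ell\mathbf P+\mathbf P\ell^*+\varepsilon\,\mathfrak c\bar{\mathcal W}\mathfrak c^*-\varepsilon^{-2}\mathbf P^2\Big)ds. \tag{4.3}$$
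Write $\mathbf P_{jl}$, with $2\le j,l\le r+1$, for the blocks. Empty blocks are ignored. Stop at the first time one of the following happens:

- $M$ leaves $\mathcal O$;
- $|\mathbf P_{r+1,r+1}|$ reaches $\delta_{r+1}^2$;
- for some $l\le r$, $|\delta_l^{-2}\mathbf P_{ll}-Q_l|$ reaches $\frac12\lambda_{\min}(Q_l)$.

Before this time, positivity gives $|\mathbf P_{jl}|\le C\delta_j\delta_l$.

*Off-diagonal blocks.* We show by induction on $l\le r$ that
$$V_l:=\mathbf P_{l+1,l}=O^*(\delta_{l+1}^2),\qquad\mathbf P_{jl}=O^*(\varepsilon^2)\quad(j\ge l+2). \tag{4.4}$$
Assume (4.4) for smaller indices. Then every block with at least one index $\ge l$ is $O^*(\delta_l^2)$. Moreover $\varepsilon^{-2}\mathbf P_{jj'}\mathbf P_{j'l}=O^*(\delta_l^2)$ for $j'<l<j$. Each $L_i$ raises the layer by at most one, so the column $V=(\mathbf P_{jl})_{j>l}$ satisfies
$$dV=-\varepsilon^{-2}(V\mathbf P_{ll}+\mathbf P_{>l,>l}V)\,ds+O^*(\delta_l^2)(ds,dI).$$
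The damping is at least $c/\tau_l$ in the Hilbert–Schmidt norm. Lemma 5.1 and (3.1) give $V=O^*(\delta_{l+1}^2)$.

Now every block with an index $\ge l+1$ is $O^*(\delta_{l+1}^2)$, and $\varepsilon^{-2}\mathbf P_{>l,>l}V=O^*(\delta_l^2)$. Let $L_i^{(l)}$ be the $(l+1,l)$ block of $L_i$. For $j>l$ we obtain
$$d\mathbf P_{jl}=-\varepsilon^{-2}\mathbf P_{jl}\mathbf P_{ll}\,ds+\mathbf 1_{j=l+1}\sum_iL_i^{(l)}\mathbf P_{ll}\,dI^i+O^*(\delta_l^2)\,ds+O^*(\delta_{l+1}^2)\,dI. \tag{4.5}$$
Since $\delta_l^2\tau_l=\delta_{l+1}^2\sqrt{\tau_l}=\varepsilon^2$, Lemma 5.1 completes the proof of (4.4).

*Diagonal blocks.* We show by induction on $l\le r$ that
$$\mathbf P_{ll}=\delta_l^2(Q_l+o^*(1)). \tag{4.6}$$
By (4.3) and (4.4),
$$d\mathbf P_{ll}=(S_l-\varepsilon^{-2}\mathbf P_{ll}^2)\,ds+O^*(\delta_l^2)(ds,dI).$$
Here $S_2=\delta_1^2(Q_2^2+o^*(1))$ by (2.1). For $l=k+1\ge3$,
$$S_l=\sum_iL_i^{(k)}\mathbf P_{kk}L_i^{(k)*}-\varepsilon^{-2}V_kV_k^*=\delta_k^2(2Q_l^2+o^*(1))-\varepsilon^{-2}V_kV_k^*,$$
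by (2.2) and the induction hypothesis.

To average the last term, put $K_2=0$ and $K_l=\frac12\delta_k^{-2}V_kQ_k^{-1}V_k^*=O^*(\varepsilon^2)$. By (4.5), and by (4.6) for $k$,
$$dK_l=\big(\delta_k^2(Q_l^2+o^*(1))-\varepsilon^{-2}V_kV_k^*\big)ds+O^*(\delta_l^2)\,dI .$$
Hence, for every $l\ge2$, the matrix $z=\mathbf P_{ll}-K_l-\delta_l^2Q_l$ starts from zero and satisfies
$$dz=-\varepsilon^{-2}(\mathbf P_{ll}z+\delta_l^2zQ_l)\,ds+o^*(1)\delta_{l-1}^2\,ds+O^*(\delta_l^2)\,dI .$$
As $\delta_{l-1}^2\tau_l=\delta_l^2$, Lemma 5.1 gives (4.6).

Finally, $d\operatorname{tr}\mathbf P_{r+1,r+1}\le O^*(\delta_r^2)\,ds+O^*(\delta_{r+1}^2)\,dI$. Since $T/\tau_{r+1}$ is a positive power of $\varepsilon$, we get $\mathbf P_{r+1,r+1}=o^*(1)\delta_{r+1}^2$. Thus, with overwhelming probability, no stopping occurs before $T$. By (4.4), $\mathbf P_{jl}=o^*(1)\delta_j\delta_l$ for $j\ne l$, and (4.6) gives the claim. $\square$

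**Lemma 4.3.** *We have $\min\mathcal J_\Sigma=\mathsf q+o^*(1)$. For the minimizer $\mu$, the function $y=\mathfrak c^*(\Psi^*)^{-1}\mu$ satisfies $\varepsilon\|y\|^2=O^*(1)$.*

*Proof.* Divide $[0,T]$ into equal intervals of length $\Delta\in[\varepsilon/T,2\varepsilon/T]$. We claim that the average of $\mathcal W$ over each of them is $\bar{\mathcal W}+O^*(\sqrt T)$, uniformly.

Replace $\sigma(M)$ by $\sigma(\tilde x)$ in the definitions of $\mathsf u,\mathsf v,\kappa,\Phi$. By (3.4), this changes $\bar\chi_s$ and $\chi_s^\circ$ by $O(\sqrt T)$ in every $L^p$. By Lemma 5.1, it changes $\Gamma\kappa$ by $O^*(\sqrt T)$. After the replacement, with $\kappa_i^2=\gamma_i/\varepsilon$,
$$\bar\chi^i_s=\int_s^T\kappa_ie^{-\kappa_i^2(s'-s)}dI^i,\qquad\Gamma_s\kappa e_i=\sum_j\mathsf v(e_i,e_j)\int_0^s\kappa_ie^{-\kappa_i^2(s-s')}dI^j,$$
and $\chi^\circ$ has the form of $\bar\chi$ with $-\beta$ in place of $I$.

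At a fixed time, these three objects are independent. Each scalar integral has variance $\frac12$, apart from boundary terms that decay exponentially on the scale $\varepsilon$. Up to those terms, the mean of $\mathcal W_s$ given $\tilde x$ is
$$\sum_{i,j}\Big(\mathsf u(e_i,e_j)^{\otimes2}+\tfrac12\mathsf v(e_i,e_j)^{\otimes2}\Big)=\sum_{i\ne j}\frac{\gamma_i^3\gamma_j^2+\frac12\gamma_i\gamma_j^4}{(\gamma_i+\gamma_j)^2}\,(e_i\wedge e_j)^{\otimes2}=\bar{\mathcal W}.$$
The centred average over an interval lies in the second chaos of $I$. Its variance is $O(\varepsilon/\Delta)=O(T)$, because correlations decay like $e^{-c|s-s'|/\varepsilon}$. Hypercontractivity and a union bound prove the claim.

Now let $\mu$ be any admissible path, and let $\bar y$ be $y$ frozen at the left endpoint of each interval. On each interval, $\mathfrak c^*(\Psi^*)^{-1}$ oscillates by $O^*(\sqrt\Delta)$. Also $\sup|\mu|\le|\mu_T|+\sqrt T\|\dot\mu\|$. Therefore
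$$\sqrt\varepsilon\,\|y-\bar y\|\le O^*(\sqrt{\varepsilon\Delta})\big(\sqrt T|\omega|+(T+\sqrt\Delta)\|g\|\big)\le O^*(\varepsilon/\delta_r)+O^*(\sqrt T+\sqrt\varepsilon/T)\,\varepsilon\|g\| .$$
Since $\bar{\mathcal W}$ is uniformly positive definite, the claim gives $\int\bar y\cdot\mathcal W\bar y=(1+o^*(1))\int\bar y\cdot\bar{\mathcal W}\bar y$. By the triangle inequality,
$$\big|\mathcal J_\Sigma(\mu)^{1/2}-\mathcal J_{\bar\Sigma}(\mu)^{1/2}\big|\le o^*(1)\big(1+\mathcal J_{\bar\Sigma}(\mu)^{1/2}\big),$$
simultaneously for all $\mu$. Both assertions now follow from Lemma 4.2. $\square$

### 4.3 The residual is Gaussian and independent of the observation

**Lemma 4.4.** *Let $\mu$ minimize $\mathcal J_\Sigma$, and let $R=R(\mu)$. Then $E'[e^{iR}\mid\mathcal I,J^\circ]-e^{-\mathsf q/2}\to0$ in $L^1(P')$.*

*Proof.* We condition on $\mathcal I$ and use Malliavin calculus in $(\beta,B^\perp)$. Let $\partial$ be the derivative obtained by shifting $\dot\beta$ in the backward adapted direction $\alpha^*\mu$. Then
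$$\partial Z_s=\int_0^s\Sigma\mu+\Theta_s,\qquad\Theta_s=\int_0^s(\alpha\alpha^*-\Sigma)\mu+\int_0^s\partial\alpha\star d\beta .$$

We bound the two terms of $\Theta_s$. In the first, $\alpha\alpha^*\mu=\varepsilon\Psi^{-1}\mathfrak c\,ww^*y$, and $ww^*$ is a quadratic polynomial in $\chi^\circ$ with $\mathcal I$-measurable coefficients that are $O^*(1)$. By the decay of correlations of $\chi^\circ$, this term has conditional variance $O^*(\varepsilon^3)\|y\|^2$.

For the second, (3.4) gives $\partial\chi^\circ_s=-\int_s^T\Phi(s,s')\kappa\alpha^*\mu\,ds'$. Young's inequality yields $\|\partial\chi^\circ\|\le C\sqrt\varepsilon\|\alpha^*\mu\|$. So this term has conditional variance $O^*(\varepsilon^2)\mathcal J_\Sigma(\mu)$. By Lemma 4.3,
$$\sup_sE'[\,|\Theta_s|^2\mid\mathcal I\,]=O^*(\varepsilon^2). \tag{4.7}$$

Now shift $\dot B^\perp$ as well, in the direction $-\varepsilon^{-1}\Psi\,\partial Z$. Along the combined direction, $J^\circ$ has derivative zero. By (4.1) and (4.2), the derivative of $R$ is
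$$\mu_T\cdot\partial Z_T=\mathcal J_\Sigma(\mu)+\mu_T\cdot\Theta_T .$$
Again by (4.2), the divergence of the combined direction is
$$\int_0^T\mu\cdot\alpha\star d\beta-\varepsilon^{-1}\int_0^T\Psi\,\partial Z\cdot dB^\perp=R-\varepsilon^{-1}\int_0^T\Psi\Theta\cdot dB^\perp .$$
By (4.7), the two error terms have conditional $L^2$ norms $O^*(\varepsilon/\delta_r)$ and $O^*(\sqrt T)$.

Let $\varphi$ be a smooth cylindrical function of $J^\circ$ with $|\varphi|\le1$, and put $\psi(\lambda)=E'[\varphi e^{i\lambda R}\mid\mathcal I]$. The duality (5.2) and Lemma 4.3 give
$$\psi'(\lambda)=-\lambda\,\mathsf q\,\psi(\lambda)+o^*(1),\qquad0\le\lambda\le1,$$
uniformly in $\varphi$. Hence $\psi(1)=e^{-\mathsf q/2}\psi(0)+o^*(1)$. Taking the supremum over $\varphi$ proves the lemma. $\square$

### 4.4 Proof of Theorem 2.4

Let $\mu'$ be obtained from the minimizer of $\mathcal J_\Sigma$ as in Lemma 4.1. It is linear in $\omega$ and is a functional of $(\tilde x,I)$. So there is a vector $\nu^*$, supported in the layers $2,\dots,r$, with $\omega\cdot\nu^*=S(\mu',J)$ for all $\omega$. This vector is a functional of the observation.

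Put $X^*=M_T+F_\perp(M_T)\nu^*$, and replace $X^*$ by $\tilde x$ if $|X^*-\tilde x|>1$. Let $\zeta_k$ be $\delta_k^{-1}$ times the $k$-th block of $F(M_T)^*(X_T-X^*)$, and let $\zeta=(\zeta_1,\dots,\zeta_r)$. Before the replacement, Proposition 3.3 gives
$$\sum_{k=1}^r\omega_k\cdot\zeta_k=\omega_1\cdot\sigma(\tilde x)^{1/2}\chi_T+\omega\cdot\nu_T^\circ-S(\mu',J)+o^*(1). \tag{4.8}$$
The same proposition shows that the drifts of $J$ and $J^\circ$ differ by $O^*(\varepsilon)$. We use this in two ways.

*Moments.* We have $S(\mu',J)-S(\mu',J^\circ)=O^*(\sqrt T)$. By (4.1) and $\mu_0'=0$, the right side of (4.8) equals
$$\omega_1\cdot\sigma(\tilde x)^{1/2}\chi_T+R(\mu')+o^*(1).$$
Given $\mathcal I$, the variable $R(\mu')$ lies in the first two chaoses and has variance $\mathsf q+o^*(1)$. By hypercontractivity, every moment of $\zeta$ under $P'$ is bounded on an event of overwhelming probability. In particular, the replacement of $X^*$ by $\tilde x$ occurs only with probability $O(\varepsilon^N)$.

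By (3.12), the moment bounds carry over to the true law. Off the good event we use $|\zeta|\le\varepsilon^{-1}(1+|X_T-\tilde x|)$. Thus
$$\limsup_{\varepsilon\to0} E\big[|\zeta|^4;\ \tilde x\in\mathcal K\big]<\infty. \tag{4.9}$$

*Conditional law.* The drifts of $J$ and $J^\circ$ do not depend on $B^\perp$. By the Cameron–Martin theorem, the laws of $J$ and $J^\circ$ given $(\mathcal F_*,W',B')$ are therefore at total variation distance $O^*(\sqrt T)$.

With $J^\circ$ in place of $J$, Lemma 4.1 shows that $R(\mu')-R(\mu)\to0$ in probability. Apply Lemmas 3.1 and 4.4, and then (3.12). Since $\sigma(\tilde x)=Q_1$, we get
$$\sup_\varphi\Big|E\Big[\varphi\,\Big(e^{i\sum_k\omega_k\cdot\zeta_k}-e^{-\frac12\sum_k\omega_k\cdot Q_k\omega_k}\Big);\ \tilde x\in\mathcal K\Big]\Big|\longrightarrow0 .$$
The supremum runs over all $\varphi$ with $|\varphi|\le1$ that are measurable with respect to $\mathcal I$ and $J$. This includes every such function of the observation.

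Together with (4.9), this shows that the Wasserstein distance between the law of $\zeta$ given the observation and $N(0,Q_1\oplus\dots\oplus Q_r)$ tends to zero in $L^2$. In particular, the conditional mean of $\zeta$ tends to zero, so we may centre at the conditional mean of the signal instead of at $X^*$.

We return to the original time variable. The points $M_T$, $\hat X_t$ and $X_t$ are within $O^*(\sqrt\varepsilon)$ of each other. Moving the frame from one of them to another changes the rescaled error by $O^*(\varepsilon/\delta_r)$. Also $\tilde x-X_t=O^*(\sqrt T)$, and the $Q_k$ are continuous.

This proves the first assertion on $\{X_t\in\operatorname{int}\mathcal K\}$. By (4.9), it also proves (2.3) for $\varphi$ supported in $\operatorname{int}\mathcal K$. Countably many such balls cover $\mathcal R$, and a partition of unity completes the proof. $\square$

### 4.5 Proof of Theorem 2.5 and Corollary 2.6

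*Upper bound.* The distribution $D_r$ is involutive on $\mathcal R$. If $\mathcal O$ is small, Frobenius' theorem gives a map $y\in C_b^\infty$ such that, on $\mathcal O$, the rows of $\nabla y$ form a basis of $H_{r+1}$. Since $\nabla y\,A_i=0$ there, we have $dy(X)=f(X)\,ds$ while $X\in\mathcal O$, for some $f\in C_b^\infty$.

Fix $t_0\in(0,t)$. If $X$ stays in $\mathcal O$ during $[t_0,t]$, then
$$y(X_t)=\frac1{t-t_0}\int_{t_0}^t\big(y(X_s)+(s-t_0)f(X_s)\big)\,ds .$$
In this integral, replace $y(X_s)\,ds$ by $y(\tilde x_s)\,ds+\nabla y(\tilde x_s)(dY_s-\tilde x_s\,ds)$, and do the same for $f$. The result is $\mathcal F_t^Y$-measurable. By Taylor's formula, it differs from the integral by $O(\varepsilon)$ in $L^2$.

Let $\mathcal A$ be the observable event that $\tilde x_s\in\mathcal K$ for all $s\in[t_0,t]$. On $\mathcal A$, the signal stays in $\mathcal O$ with overwhelming probability. Hence the conditional covariance of $y(X_t)$ has expectation $O(\varepsilon^2)$ on $\mathcal A$.

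Since $y(X_t)-y(\hat X_t)-\nabla y(\hat X_t)(X_t-\hat X_t)$ is $O(\varepsilon)$ in $L^2$, the same holds for $\nabla y(\hat X_t)\,\mathsf C_t\nabla y(\hat X_t)^*$. Finally, $\limsup_{\varepsilon\to0}P(X_t\in\operatorname{int}\mathcal K,\ \mathcal A^c)$ tends to zero as $t_0\uparrow t$. This proves the first assertion.

*Lower bound.* Under Assumption 2.2, the Malliavin matrix $\mathcal M$ of $X_t$ is almost surely invertible [10, Section 2.3]. Let $\varrho\in[0,1]$ be a smooth function of $\det\mathcal M$ that equals $0$ below a level $\theta>0$ and $1$ above $2\theta$.

Shift $\dot W$ in the direction $\varrho\,(\mathcal M^{-1}DX_t)_j$. Shift $\dot B_s$ by $-\varepsilon^{-1}$ times the resulting derivative of $X_s$. Then $Y$ has derivative zero and $X_t$ has derivative $\varrho e_j$. By (5.2),
$$E[\varrho\,\nabla\varphi(X_t)\mid\mathcal F^Y_t]=E[\varphi(X_t)\,\mathcal H\mid\mathcal F_t^Y],\qquad\|\mathcal H\|_{L^2}\le C_\theta/\varepsilon .$$
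Being an identity between conditional measures, this also holds for $\varphi\in C_b^1$ depending on $\mathcal F^Y_t$-measurable parameters.

Let $v$ be a measurable unit eigenvector for $\lambda_{\min}(\mathsf C_t)$, and take $\varphi(x)=\arctan\big(v\cdot(x-\hat X_t)/(\lambda\varepsilon)\big)$ with $\lambda>0$. We obtain
$$E\big[\varrho;\ |v\cdot(X_t-\hat X_t)|\le\lambda\varepsilon\big]\le C'_\theta\lambda .$$
By the conditional Chebyshev inequality,
$$P\big(\lambda_{\min}(\mathsf C_t)\le\lambda^2\varepsilon^2/2\big)\le2P(\det\mathcal M\le2\theta)+2C'_\theta\lambda .$$
Choosing first $\theta$ and then $\lambda$ small proves the second assertion.

*The corollary.* Evaluate the flag at $\hat X_t$. By the two theorems, the quadratic form $\delta_k^{-2}\mathsf C_t$, restricted to $D_{k-1}^\perp$, converges in probability to $Q_k\oplus0$. The form $\mathsf C_t$, restricted to $D_k$, is at least $(1-o(1))\bigoplus_{l\le k}\delta_l^2Q_l$. By the min–max principle, these two facts give matching upper and lower bounds for the $k$-th group of eigenvalues. The statement about the last group follows from Theorem 2.5 in the same way. $\square$

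## 5 Auxiliary results

**Lemma 5.1 (Damped equations).** *Let $\varepsilon\le\tau\le1$. Suppose that, up to a stopping time and on an interval of length at most one,*
$$dz=(-\mathcal Lz+f)\,ds+g\,dW,\qquad z\cdot\mathcal Lz\ge c|z|^2/\tau,$$
*where $W$ is a Brownian motion. If the initial value is $O^*(A)$, $f=O^*(A/\tau)$ and $g=O^*(A/\sqrt\tau)$, then $z=O^*(A)$.*

*Proof.* Fix $\theta>0$, and stop when one of the three bounds is exceeded by the factor $\varepsilon^{-\theta}$. Put $z'=\varepsilon^\theta z/A$. For $p\ge1$, the drift of $(1+|z'|^2)^p$ is at most
$$p\tau^{-1}(1+|z'|^2)^{p-1}\big(-2c|z'|^2+2|z'|+C_p\big)\le C_p'/\tau .$$
The maximal inequality for non-negative supermartingales shows that the stopped process exceeds $\varepsilon^{-\theta}$ with probability $O(\varepsilon^{2p\theta-1})$. Since $p$ and $\theta$ are arbitrary, the lemma follows. $\square$

**Conditionally Gaussian filtering** [8, Theorems 12.6 and 12.7]. Suppose that
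$$d\vartheta=\mathsf a\vartheta\,ds+\mathsf b_1dW'+\mathsf b_2dB',\qquad dI=\mathsf A\vartheta\,ds+dB',$$
where the coefficients are bounded adapted functionals of $I$, and the initial law is Gaussian and independent of the noises. Then the law of $\vartheta_s$ given the past of $I$ is Gaussian. With the gain $\mathsf K=\mathsf b_2+\Xi\mathsf A^*$, its mean $\hat\vartheta$ and covariance $\Xi$ are the unique solution of
$$d\hat\vartheta=\mathsf a\hat\vartheta\,ds+\mathsf K\,d\bar I,\qquad\dot\Xi=\mathsf a\Xi+\Xi\mathsf a^*+\mathsf b_1\mathsf b_1^*+\mathsf b_2\mathsf b_2^*-\mathsf K\mathsf K^*. \tag{5.1}$$
The innovation $d\bar I=dI-\mathsf A\hat\vartheta\,ds$ is a Brownian motion.

**Backward integrals** (see [5], or [14, Section 5]). Suppose that $\alpha$ is continuous, and that $\alpha_s$ depends only on the increments of the Brownian motion $\beta$ after time $s$ and on variables independent of $\beta$. Then $\int\alpha\star d\beta$ is the Itô integral in reversed time, and it is the limit in probability of the right-endpoint Riemann sums. If $\alpha$ and $\beta$ are also continuous semimartingales in some forward filtration, it therefore equals the forward integral plus their covariation.

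**Malliavin calculus** [10, Chapter 1]. For a smooth Wiener functional $V$ and a smooth random direction $u$ with divergence $\operatorname{div}u$ (the Skorokhod integral),
$$E\langle DV,u\rangle=E[V\operatorname{div}u]. \tag{5.2}$$
If $u$ is backward adapted, its divergence is the backward integral. If $u$ is independent of the Brownian motion that it shifts, its divergence is the Wiener integral. On a finite sum of Wiener chaoses, all $L^p$ norms with $1<p<\infty$ are equivalent; this is the hypercontractivity used above (see also [7]).

## 6 Summary of notations

- $D_k$, $H_k$, $\Pi_k$ are the bracket flag, its layers and their projections, and $r=n+1$.
- $\delta_k=\varepsilon^{1-2^{-k}}$ and $\tau_k=\varepsilon^{2^{1-k}}$ are the error size and relaxation time of layer $k$.
- $[-h,T]$ is the time window, with $T=\tau_{r+1}^{3/2}$ and $h=\varepsilon\log^2\varepsilon$.
- $F=(F_1\,|\,F_\perp)$ is the adapted frame, and $\mathcal B,\mathfrak c,L_j$ encode its brackets.
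- $M$ is the auxiliary estimator (3.3), and $I$, $J$ are the two parts of the observation in (3.7).
- $\xi=\varepsilon\kappa\chi$ and $\nu^\circ$ are the model errors in the first layer and in the other layers.
- $\Psi$ is the linear flow acting on the other layers. The processes $\bar Z$ and $Z$ in (3.6) are the observed and hidden parts of their forcing.
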